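\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Gr}{\mathrm{Gr}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Linear relations among Chow classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chow class of a matroid generalizes the homology class of a torus orbit closure in the Grassmannian, and its coordinates are called Schubert coefficients. We determine all linear relations among the Chow classes of elementary split matroids without loops or coloops. This answers a recent open question: for every prescribed set of types of cyclic flats, the Schubert coefficients have the largest rank that additivity allows. As a consequence, the Chow class of a connected split matroid determines all of its valuative invariants. We also prove that the Schubert coefficients of arbitrary matroids satisfy no linear relation. In fact, torus orbit closures generate the integral homology of $\Gr(r,n)$ in every complex dimension up to $n-1$.
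\end{abstract}

\maketitle

\section{Introduction}

Given a matroid $\M$ of rank $r$ on $[n]\coloneqq\{1,\dots,n\}$ and a partition $\lambda$ of $n-1$, the \emph{Schubert coefficient} $d_\lambda(\M)$ is the sum of rational functions
\begin{equation}\label{eq:d}
d_\lambda(\M)\,\coloneqq\,\sum_{\sigma\in S_n}\frac{s_\lambda\big(t_i: i\in B_\M(\sigma)\big)}{\prod_{i=1}^{n-1}\big(t_{\sigma(i)}-t_{\sigma(i+1)}\big)}\,,
\end{equation}
where $s_\lambda$ is a Schur function and $B_\M(\sigma)$ is the greedy basis for the order $\sigma$. This sum is an integer. It vanishes unless $\lambda$ fits in the $r\times q$ rectangle, where $q\coloneqq n-r$. We collect the Schubert coefficients in the \emph{Chow class}
\[
\Phi(\M)\,\coloneqq\,\sum_{\lambda\vdash n-1}d_\lambda(\M)\,s_\lambda\,.
\]
The terminology comes from geometry. Let $\mathcal S$ be the tautological bundle on the Grassmannian $\Gr(r,n)$, and let $\Omega_\lambda$ be the Schubert variety of dimension $|\lambda|$ whose class is dual to $s_\lambda(\mathcal S^\vee)$. If $\M$ is connected and is realized by $L\subset\C^n$, then localization on the permutohedral variety \cite{BEST} gives
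\begin{equation}\label{eq:orbit}
\big[\overline{(\C^*)^n\cdot L}\big]\,=\,\sum_\lambda d_\lambda(\M)\,[\Omega_\lambda]\,\in\,H_{2(n-1)}(\Gr(r,n);\Z)\,.
\end{equation}
These classes were extended to all matroids by Speyer \cite{Speyer} and by Fink and Speyer \cite{FinkSpeyer}.

Schubert coefficients have been computed for uniform matroids \cite{Klyachko}, matroids of rank two \cite{EFG}, sparse paving matroids \cite{Hamre}, and lattice path matroids \cite{HSVV}. Larson and Stapledon recently proved that they are always nonnegative \cite{LS}. Here we ask how much information they carry. The Chow class adds over the maximal cells of a subdivision of the base polytope, so it appears to be much coarser than invariants such as the Tutte polynomial, which also see the smaller cells. We give two results showing that it retains a good deal. (Background and conventions are collected in Section~\ref{sec:prerequisites}.)

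\subsection{Independence}

A matroid without loops or coloops is \emph{elementary split} if its proper nonempty cyclic flats are pairwise incomparable \cite{BKSYY}. The connected ones are exactly the connected \emph{split} matroids of Joswig and Schr\"oter \cite{JS}, and they include the connected paving matroids and their duals. The \emph{type} of a proper nonempty cyclic flat is the pair $\theta=(a,b)$ formed by its rank and its nullity. The possible types form the set
\[
\Theta\,\coloneqq\,[r-1]\times[q-1]\,,
\]
which carries the involution $\theta\mapsto\bar\theta\coloneqq(r-a,q-b)$. For $T\subseteq\Theta$, let $\mathcal E_T$ be the set of elementary split matroids of rank $r$ on $[n]$, without loops or coloops, whose proper nonempty cyclic flats all have types in $T$. Let $p(T)$ be the number of orbits of the involution that are contained in $T$.

It is shown in \cite[Theorem~4.10]{Cyclic} that all additive valuative invariants, taken together, have affine rank $|T|-\max(0,p(T)-1)$ on $\mathcal E_T$. An open question in \cite[Section~15]{Cyclic} asks when the Schubert coefficients alone attain this rank. They are known to do so for $r\geq3$ when every rank occurring in $T$ is $1$ or $r-1$ \cite[Theorem~7.4]{Cyclic}, which covers rank three and, by duality, corank three. The case of a single pair of complementary ranks strictly between $1$ and $r-1$ was left open. In Section~\ref{sec:independence}, we prove that the rank is always attained.

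\begin{theorem}\label{thm:rank}
For all $r,q\geq2$ and every $T\subseteq\Theta$, the affine span of $\{\Phi(\M):\M\in\mathcal E_T\}$ has dimension
\[
|T|-\max(0,\,p(T)-1)\,.
\]
\end{theorem}

For connected matroids, the information that additivity discards can be recovered by a nonlinear step. This gives a stronger conclusion.

\begin{theorem}\label{thm:complete}
Two connected split matroids of rank $r$ on $[n]$ have the same Chow class if and only if every valuative invariant takes the same value on them.
\end{theorem}

Thus, among connected split matroids, the homology class \eqref{eq:orbit} determines the Tutte polynomial, the Ehrhart polynomial of the base polytope, and Derksen's $\mathcal G$-invariant. See \cite{DerksenFink,FerroniSchroter} for these and other valuative invariants.

\subsection{Spanning}

On the set of all matroids without loops or coloops, the Schubert coefficients do not account for all additive valuative invariants. This already happens for $r=3$ and $q\geq5$ \cite[Corollary~7.7]{Cyclic}. In Section~\ref{sec:spanning}, we show that the only limit on their rank is the number of Schubert coefficients.

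\begin{theorem}\label{thm:span}
Let $r,q\geq1$. Every Schur function $s_\lambda$ with $\lambda\vdash n-1$ inside the $r\times q$ rectangle is an integer combination of Chow classes of connected series-parallel matroids of rank $r$ on $[n]$.
\end{theorem}

In particular, the Schubert coefficients indexed by these partitions satisfy no linear relation and no linear congruence. It also follows that torus orbit closures generate $H_{2k}(\Gr(r,n);\Z)$ for every $k\leq n-1$, which is the entire range of dimensions in which orbits exist.

All three theorems rest on reading \eqref{eq:d} as Brion's formula for an exponential integral, with the exponential function replaced by an arbitrary power series. In Section~\ref{sec:gluing}, this yields a product rule for two matroids glued at one element.

\section{Prerequisites}\label{sec:prerequisites}

This section fixes notation and recalls the facts about polytopes, matroids, and symmetric functions that we use.

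\subsection{Generalized permutohedra}

Let $E$ be a set of size $n$, let $e_i$ be the standard basis vectors of $\R^E$, and write $x(F)\coloneqq\sum_{i\in F}x_i$. By a \emph{generalized permutohedron} we mean a lattice polytope $P\subset\R^E$ each of whose edges is parallel to some $e_i-e_j$. Minkowski sums of generalized permutohedra are generalized permutohedra. So are their nonempty intersections with the half-spaces $\{x_i\leq c\}$ and $\{x_i\geq c\}$ for $c\in\Z$; see \cite{Fujishige}.

Let $S_E$ be the set of bijections $\sigma:[n]\to E$. All linear functionals $b$ with $b_{\sigma(1)}>\dots>b_{\sigma(n)}$ are maximized on $P$ at one and the same vertex, which we call $v_P(\sigma)$. Exchanging two adjacent values $i,j$ of $\sigma$ changes $v_P(\sigma)$ by an integer multiple of $e_i-e_j$.

Every generalized permutohedron lies in a hyperplane $\{x(E)=c\}$. We give this hyperplane the measure $dx=\prod_{i\neq j}dx_i$, which does not depend on the omitted index $j$. Brion's formula \cite{Brion,Barvinok} writes the integral of an exponential over a polytope as a sum over its vertex cones. For a generalized permutohedron it reads
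\begin{equation}\label{eq:brion}
\int_P\exp\langle t,x\rangle\,dx\,=\,\sum_{\sigma\in S_E}\frac{\exp\langle t,v_P(\sigma)\rangle}{\prod_{i=1}^{n-1}\big(t_{\sigma(i)}-t_{\sigma(i+1)}\big)}\,.
\end{equation}
To see this, let $\Pi$ be the standard permutohedron, centered at the origin, and let $\varepsilon>0$. The vertex cones of $P+\varepsilon\Pi$ are indexed by $S_E$ and are generated by the lattice bases $\{e_{\sigma(i+1)}-e_{\sigma(i)}\}_i$. Apply Brion's formula to $P+\varepsilon\Pi$ and let $\varepsilon\to0$.

\subsection{Matroids}

We refer to \cite{Oxley} for matroid terminology. We identify a matroid $\M$ on $E$ with its base polytope, the convex hull of the indicator vectors of its bases. Matroids are then exactly the generalized permutohedra contained in $[0,1]^E$ \cite{GGMS}, and $v_\M(\sigma)$ is the indicator vector of $B_\M(\sigma)$. A matroid is connected if and only if it has dimension $n-1$. The uniform matroid of rank $r$ on $[n]$ is the hypersimplex
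\[
\Delta_{r,n}\,\coloneqq\,\{x\in[0,1]^n: x([n])=r\}\,.
\]
A \emph{valuative invariant} is a function on matroids, with values in an abelian group, that is unchanged by relabeling and satisfies every integer linear relation that holds among the indicator functions $\mathbf 1_\M$.

A flat is \emph{cyclic} if it is a union of circuits. Let $\M$ be a matroid of rank $r$ on $[n]$ without loops or coloops, and let $\mathcal Z(\M)$ be the set of its cyclic flats other than $\emptyset$ and $[n]$. Then
\[
\M\,=\,\{x\in\Delta_{r,n}: x(F)\leq\rk(F)\text{ for all }F\in\mathcal Z(\M)\}\,.
\]
We write $m_\theta(\M)$ for the number of flats of type $\theta$ in $\mathcal Z(\M)$. For $\theta=(a,b)\in\Theta$, put
\[
\M_\theta\,\coloneqq\,\{x\in\Delta_{r,n}: x([a+b])\leq a\}\,.
\]
This is the rank-$r$ truncation of the direct sum of $\Delta_{a,a+b}$ and a free matroid. It has no loops or coloops, and $\mathcal Z(\M_\theta)$ consists of the single flat $[a+b]$, which has type $\theta$.

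The next lemma is known \cite{BKSYY,FerroniSchroter}. We include its short proof.

\begin{lemma}\label{lem:split}
Let $\M\in\mathcal E_\Theta$. Any two distinct flats $F,G\in\mathcal Z(\M)$ satisfy
\begin{equation}\label{eq:FG}
|F\cap G|\,\leq\,\rk(F)+\rk(G)-r\,.
\end{equation}
Moreover, if $\M_F\coloneqq\{x\in\Delta_{r,n}:x(F)\leq\rk(F)\}$, then
\begin{equation}\label{eq:indicator}
\mathbf 1_\M\,=\,\mathbf 1_{\Delta_{r,n}}-\sum_{F\in\mathcal Z(\M)}\big(\mathbf 1_{\Delta_{r,n}}-\mathbf 1_{\M_F}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The closure of $F\cup G$ is a cyclic flat that strictly contains $F$, so it is $[n]$. The union of the circuits in the flat $F\cap G$ is a cyclic flat strictly contained in $F$, so it is empty. Thus $F\cup G$ is spanning and $F\cap G$ is independent, and submodularity gives \eqref{eq:FG}. For $x\in\Delta_{r,n}$ we then have
\[
x(F)+x(G)\,=\,x(F\cup G)+x(F\cap G)\,\leq\,r+|F\cap G|\,\leq\,\rk(F)+\rk(G)\,.
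\]
Hence $x$ violates at most one of the inequalities defining $\M$ in $\Delta_{r,n}$, and \eqref{eq:indicator} follows.
\end{proof}

If $F$ has type $\theta$, then $\M_F$ is a relabeling of $\M_\theta$.

\subsection{Ribbon Schur functions}

The material here is classical; see \cite{GKLLRT} and \cite[Chapter~7]{Stanley}. Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, and put $H(t)\coloneqq1+h_1t+h_2t^2+\cdots$.

A \emph{word} is a finite, possibly empty, sequence of zeros and ones. We write $|\alpha|_0$ and $|\alpha|_1$ for the numbers of zeros and ones in $\alpha$, and we compare words of equal length entrywise. Let $\N$ be the free abelian group on words, equipped with the associative product
\[
\alpha\cdot\beta\,\coloneqq\,\alpha0\beta+\alpha1\beta\,,
\]
where juxtaposition means concatenation. If $\alpha=0^{m_1}10^{m_2}1\cdots10^{m_k}$, then
\[
0^{m_1}\cdot0^{m_2}\cdot\ldots\cdot0^{m_k}\,=\,\sum_{\beta\leq\alpha}\beta\,.
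\]
By unitriangularity, $\N$ is the free associative ring without unit on the words $0^m$, $m\geq0$. Let $\pi:\N\to\Lambda$ be the ring homomorphism with $\pi(0^m)=h_{m+1}$. The \emph{ribbon Schur functions} are $R_\alpha\coloneqq\pi(\alpha)$. They satisfy
\begin{equation}\label{eq:ribbon}
R_{0^m}\,=\,h_{m+1}\qquad\text{and}\qquad R_\alpha R_\beta\,=\,R_{\alpha0\beta}+R_{\alpha1\beta}\,,
\end{equation}
and these identities determine them by induction on the number of ones. For $\alpha$ as above, put $h_\alpha\coloneqq h_{m_1+1}\cdots h_{m_k+1}$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
R_\alpha\,=\,\sum_{\beta\leq\alpha}(-1)^{|\alpha|_1-|\beta|_1}\,h_\beta\,.
\end{equation}
In particular, $R_{1^m}$ is the elementary symmetric function of degree $m+1$.

\section{Gluing}\label{sec:gluing}

In this section, we extend the Chow class to generalized permutohedra and describe its behavior under gluing. For a generalized permutohedron $P\subset\R^E$, consider the following sum in two independent sets of variables:
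\[
W(P)\,\coloneqq\,\sum_{\sigma\in S_E}\frac{y^{v_P(\sigma)}}{\prod_{i=1}^{n-1}\big(t_{\sigma(i)}-t_{\sigma(i+1)}\big)}\,.
\]
Substituting $y_i=\exp(t_i)$ gives the integral \eqref{eq:brion}. We substitute $y_i=H(t_i)$ instead.

\begin{lemma}\label{lem:series}
After the substitution $y_i=H(t_i)$, the sum $W(P)$ lies in $\Lambda[[t_i:i\in E]]$, and its constant term is homogeneous of degree $n-1$. If $P$ is a matroid $\M$, then this constant term is $\Phi(\M)$.
\end{lemma}

\begin{proof}
We use the following form of the localization theorem. Suppose that integer polynomials $f_\sigma(t)$ satisfy $f_\sigma\equiv f_{\sigma'}$ modulo $t_i-t_j$ whenever $\sigma'$ is obtained from $\sigma$ by exchanging adjacent values $i,j$. Then
\[
\sum_{\sigma\in S_E}\frac{f_\sigma}{\prod_{i=1}^{n-1}(t_{\sigma(i)}-t_{\sigma(i+1)})}
\]
is an integer polynomial. Indeed, it is an integer Laurent polynomial by \cite[Theorem~1.1]{BKR}, applied to the free matroid and the piecewise Laurent polynomial $\{t_{\sigma(n)}f_\sigma\}$, and it has no poles along the coordinate hyperplanes.

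Let $f_\sigma$ be the coefficient of $s_\lambda$ in $\prod_iH(t_i)^{v_P(\sigma)_i}$. These polynomials are homogeneous of degree $|\lambda|$. They satisfy the congruences because $v_P(\sigma)-v_P(\sigma')$ is a multiple of $e_i-e_j$. Hence the coefficient of $s_\lambda$ in $W(P)$ is a homogeneous polynomial of degree $|\lambda|-(n-1)$, which proves the first assertion. The second follows from the Cauchy identity $\prod_{i\in B}H(t_i)=\sum_\lambda s_\lambda\cdot s_\lambda(t_i:i\in B)$.
\end{proof}

From now on, $\Phi(P)$ denotes this constant term for any generalized permutohedron $P$.

\begin{proposition}\label{prop:rules}
The Chow class has the following properties.
\begin{enumerate}
\item It is unchanged by lattice translations and by relabeling.
\item If $P_1,\dots,P_k$ lie in one hyperplane $\{x(E)=c\}$ and $\sum_jc_j\mathbf 1_{P_j}$ vanishes almost everywhere on it, then $\sum_jc_j\Phi(P_j)=0$.
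\item If $P_1\subset\R^{E_1}$ and $P_2\subset\R^{E_2}$ with $|E_1\cap E_2|=1$, then the Minkowski sum $P_1+P_2\subset\R^{E_1\cup E_2}$ satisfies $\Phi(P_1+P_2)=\Phi(P_1)\,\Phi(P_2)$.
\item $\Phi(\Delta_{1,n})=h_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A translation multiplies $W(P)$ by a Laurent monomial in the $H(t_i)$, which has constant term $1$. A relabeling permutes the $t_i$. This proves (1).

The functions $\exp\langle t,v\rangle$, $v\in\Z^E$, are linearly independent over the field of rational functions in $t$. It therefore suffices to check an identity among the sums $W(P)$ after substituting $y_i=\exp(t_i)$, where it becomes an identity among the integrals \eqref{eq:brion}. In the situation of (2), this gives $\sum_jc_jW(P_j)=0$.

In the situation of (3), omit the common index from the coordinates on all three hyperplanes. Then $P_1+P_2$ becomes the Cartesian product of $P_1$ and $P_2$, so the integral factors and $W(P_1+P_2)=W(P_1)W(P_2)$.

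Finally, Brion's formula for a simplex gives $W(\Delta_{1,n})=\sum_iy_i/\prod_{j\neq i}(t_i-t_j)$. Lagrange interpolation gives $\sum_it_i^{n-1}/\prod_{j\neq i}(t_i-t_j)=1$, and (4) follows.
\end{proof}

Let $\mathsf A$ and $\mathsf B$ be connected matroids, each with at least two elements, whose ground sets meet in a single element $j$. The coordinate $x_j$ ranges over $[0,2]$ on $\mathsf A+\mathsf B$. Cutting at $x_j=1$ produces two connected matroids,
\[
\mathsf A\circ_1\mathsf B\,\coloneqq\,(\mathsf A+\mathsf B)\cap\{x_j\leq1\}\qquad\text{and}\qquad\mathsf A\circ_0\mathsf B\,\coloneqq\,\big((\mathsf A+\mathsf B)\cap\{x_j\geq1\}\big)-e_j\,.
\]
They are the series connection and the parallel connection of $\mathsf A$ and $\mathsf B$ \cite[Section~7.1]{Oxley}. The rank of $\mathsf A\circ_i\mathsf B$ is $\rk(\mathsf A)+\rk(\mathsf B)-1+i$, and Proposition~\ref{prop:rules} gives the \emph{gluing rule}
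\begin{equation}\label{eq:glue}
\Phi(\mathsf A)\,\Phi(\mathsf B)\,=\,\Phi(\mathsf A\circ_0\mathsf B)+\Phi(\mathsf A\circ_1\mathsf B)\,.
\end{equation}
The left-hand side does not depend on which elements of $\mathsf A$ and $\mathsf B$ are identified. The matroids built from copies of $\Delta_{1,2}$ by these two operations are the \emph{connected series-parallel matroids}. They are graphic, and hence realizable over $\C$.

For a word $\alpha$ of length $n-2$, the \emph{snake} $\mathsf S_\alpha$ is the set of $x\in[0,1]^n$ such that
\[
x([n])\,=\,|\alpha|_1+1\qquad\text{and}\qquad0\,\leq\,x([k])-(\alpha_1+\dots+\alpha_{k-1})\,\leq\,1\quad\text{for }1\leq k\leq n-1\,.
\]
The Chow classes of snakes were found by Hamre, Schr\"oter, Vecchi, and Verkama \cite{HSVV}. We derive their formula from the gluing rule in order to fix conventions.

\begin{lemma}\label{lem:snake}
The snake $\mathsf S_\alpha$ is a connected series-parallel matroid of rank $|\alpha|_1+1$, and $\Phi(\mathsf S_\alpha)=R_\alpha$. If the last element of $\mathsf S_\alpha$ is identified with the first element of $\mathsf S_\beta$, then $\mathsf S_\alpha\circ_i\mathsf S_\beta=\mathsf S_{\alpha i\beta}$ for $i\in\{0,1\}$.
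\end{lemma}

\begin{proof}
Place $\mathsf S_\alpha$ on $\{1,\dots,j\}$ and $\mathsf S_\beta$ on $\{j,\dots,n\}$. A point $x$ with $x([n])=|\alpha|_1+|\beta|_1+2$ is uniquely a sum $x'+x''$, where $x'$ and $x''$ are supported on these two sets and $x'([j])=|\alpha|_1+1$. For $k<j$ we have $x([k])=x'([k])$, and for $k\geq j$ we have $x([k])=|\alpha|_1+1+x''(\{j,\dots,k\})$. The conditions $x'_j,x''_j\in[0,1]$ are the partial-sum conditions for $k=j-1$ and $k=j$. Thus $\mathsf S_\alpha+\mathsf S_\beta$ is cut out by the conditions defining $\mathsf S_{\alpha1\beta}$, with $x_j\in[0,1]$ relaxed to $x_j\in[0,2]$. Its two halves are $\mathsf S_{\alpha1\beta}$ and $e_j+\mathsf S_{\alpha0\beta}$.

The snake of the empty word is $\Delta_{1,2}$, so every snake is a connected series-parallel matroid by induction. Since $\mathsf S_{0^m}=\Delta_{1,m+2}$, Proposition~\ref{prop:rules}(4) and \eqref{eq:glue} show that the classes $\Phi(\mathsf S_\alpha)$ satisfy \eqref{eq:ribbon}.
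\end{proof}

\section{Independence}\label{sec:independence}

In this section, we prove Theorems~\ref{thm:rank} and~\ref{thm:complete}. Fix $r,q\geq2$, work in $\Lambda\otimes\Q$, and put
\[
U\,\coloneqq\,\Phi(\Delta_{r,n})\,,\qquad C_\theta\,\coloneqq\,U-\Phi(\M_\theta)\,,\qquad D_\theta\,\coloneqq\,C_\theta-\tfrac12U\,.
\]
For $\theta=(a,b)$, the hyperplane $x([a+b])=a$ divides $\Delta_{r,n}$ into $\M_\theta$ and a relabeling of $\M_{\bar\theta}$. Hence $C_\theta+C_{\bar\theta}=U$, or equivalently $D_{\bar\theta}=-D_\theta$. The main result of the section is that there are no further relations.

\begin{theorem}\label{thm:independence}
Choose one type $\theta$ from each two-element orbit of the involution on $\Theta$. The resulting classes $D_\theta$, together with $U$, are linearly independent.
\end{theorem}

We first deduce the two theorems from the introduction. By \eqref{eq:indicator} and Proposition~\ref{prop:rules}, every $\M\in\mathcal E_\Theta$ satisfies
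\begin{equation}\label{eq:splitclass}
\Phi(\M)\,=\,U-\sum_{\theta\in\Theta}m_\theta(\M)\,C_\theta\,.
\end{equation}
Theorem~\ref{thm:independence} says that, for rational numbers $c_\theta$,
\begin{equation}\label{eq:relations}
\sum_{\theta\in\Theta}c_\theta C_\theta=0\quad\Longleftrightarrow\quad\sum_{\theta\in\Theta}c_\theta=0\ \text{ and }\ c_\theta=c_{\bar\theta}\text{ for all }\theta\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The set $\mathcal E_T$ contains $\Delta_{r,n}$ and every $\M_\theta$ with $\theta\in T$. By \eqref{eq:splitclass}, the affine span of its Chow classes is $U+\mathrm{span}\{C_\theta:\theta\in T\}$. By \eqref{eq:relations}, a linear relation among these $C_\theta$ is a function with sum zero that is constant on orbits and supported on the $p(T)$ orbits contained in $T$. Such functions form a space of dimension $\max(0,p(T)-1)$.
\end{proof}

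\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $r\leq1$ or $q\leq1$, then every connected matroid is uniform, so we may assume that $r,q\geq2$. The Chow class is a valuative invariant by Proposition~\ref{prop:rules}, which gives one implication. For the other, \eqref{eq:indicator} shows that the numbers $m_\theta(\M)$ determine all valuative invariants of a connected split matroid $\M$. It therefore suffices to recover these numbers from $\Phi(\M)$.

By \eqref{eq:splitclass} and \eqref{eq:relations}, the class $\Phi(\M)$ determines the total $\sum_\theta m_\theta(\M)$ and all differences $m_\theta(\M)-m_{\bar\theta}(\M)$. Suppose that two distinct flats $F,G\in\mathcal Z(\M)$ have types $\theta$ and $\bar\theta$. Then $\rk(F)+\rk(G)=r$ and $|F|+|G|=n$, and $F\cap G=\emptyset$ by \eqref{eq:FG}. This makes $F$ a separator, contrary to connectedness. Therefore
\[
m_\theta(\M)\,=\,\max\big(0,\,m_\theta(\M)-m_{\bar\theta}(\M)\big)\qquad\text{whenever }\theta\neq\bar\theta\,.
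\]
At most one type is fixed by the involution, and its multiplicity is then determined by the total.
\end{proof}

We now turn to Theorem~\ref{thm:independence}. The plan is to place the classes $C_\theta$ for all ranks and sizes in one generating function, and then to apply linear functionals that vanish on every uniform matroid. Introduce variables $X_1,X_2,Y_1,Y_2$, put $Z_k\coloneqq X_k-Y_k$, and define power series with coefficients in $\Lambda$ by
\[
\rho_k\,\coloneqq\,\sum_\alpha R_\alpha\,X_k^{|\alpha|_0}Y_k^{|\alpha|_1}\qquad\text{and}\qquad G\,\coloneqq\,\sum_{\alpha,\beta}R_{\alpha\beta}\,X_1^{|\alpha|_0}Y_1^{|\alpha|_1}X_2^{|\beta|_0}Y_2^{|\beta|_1}\,,
\]
where the sums run over all words. A monomial has \emph{bidegree} $(i,j)$ if it has degree $i$ in $X_1,X_2$ and degree $j$ in $Y_1,Y_2$. We write $[f]_{i,j}$ for the part of $f$ of bidegree $(i,j)$. Finally, put
\[
\delta\,\coloneqq\,X_2Y_1-X_1Y_2\qquad\text{and}\qquad\mu_{(a,b)}\,\coloneqq\,X_1^{b-1}X_2^{q-b-1}\,Y_1^{a-1}Y_2^{r-a-1}\,.
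\]
The $\mu_\theta$ with $\theta\in\Theta$ are exactly the monomials of bidegree $(q-2,r-2)$. The \emph{swap}, which exchanges the subscripts $1$ and $2$ in both pairs of variables, sends $\mu_\theta$ to $\mu_{\bar\theta}$.

Our first lemma locates the classes $C_\theta$ inside $G$.

\begin{lemma}\label{lem:locate}
The class $U$ is nonzero, and it is the coefficient of $X_k^{q-1}Y_k^{r-1}$ in $\rho_k$. If a linear functional $\psi$ on $\Lambda\otimes\Q$ vanishes on $U$, then
\[
[\psi(G)]_{q-1,\,r-1}\,=\,\delta\sum_{\theta\in\Theta}\psi(C_\theta)\,\mu_\theta\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of words with $q-1$ zeros and $r-1$ ones. For almost every $x\in\Delta_{r,n}$, the sequence $\lfloor x([k])\rfloor$, $1\leq k\leq n-1$, rises from $0$ to $r-1$ in steps of $0$ or $1$. These steps form the unique word $\gamma\in\mathcal W$ with $x\in\mathsf S_\gamma$. By Proposition~\ref{prop:rules}(2) and Lemma~\ref{lem:snake},
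\begin{equation}\label{eq:paths}
U\,=\,\sum_{\gamma\in\mathcal W}R_\gamma\qquad\text{and}\qquad C_{(a,b)}\,=\sum_{\substack{\gamma\in\mathcal W\\ \gamma_1+\dots+\gamma_{a+b-1}\geq a}}R_\gamma\,.
\end{equation}
The first formula identifies $U$ as the stated coefficient of $\rho_k$. By \eqref{eq:mobius}, the part of $U$ made of products of exactly $r$ of the $h_i$ is $\sum_{\gamma\in\mathcal W}h_\gamma$, so $U\neq0$.

Use the second formula in \eqref{eq:paths} to define $C_{(a,b)}$ whenever $0\leq a\leq r$, $0\leq b\leq q$, and $0<a+b<n$. Outside $\Theta$ it equals $U$ (if $a=0$ or $b=q$) or $0$ (if $a=r$ or $b=0$), so $\psi$ vanishes on it. For $0\leq i\leq r-1$ and $0\leq j\leq q-1$, put
\[
\nu_{i,j}\,\coloneqq\,X_1^jX_2^{q-1-j}\,Y_1^iY_2^{r-1-i}\,.
\]
The coefficient of $\nu_{i,j}$ in $G$ is the sum of the $R_\gamma$ over those $\gamma\in\mathcal W$ with exactly $i$ ones among their first $i+j$ letters. This sum is $C_{(i,j+1)}-C_{(i+1,j)}$. Consequently,
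\[
[\psi(G)]_{q-1,\,r-1}\,=\sum_{(a,b)\in\Theta}\psi(C_{(a,b)})\,\big(\nu_{a,b-1}-\nu_{a-1,b}\big)\,,
\]
and $\nu_{a,b-1}-\nu_{a-1,b}=\delta\,\mu_{(a,b)}$.
\end{proof}

The next lemma expresses $G$ in terms of uniform matroids alone. Put $\eta_k\coloneqq\sum_{m\geq0}h_{m+1}Z_k^m$. The first of the two formulas is the classical generating function for ribbons by number of descents; see \cite{GKLLRT}.

\begin{lemma}\label{lem:closed}
We have
\[
\rho_k\,=\,\frac{\eta_k}{1-Y_k\eta_k}\qquad\text{and}\qquad(Z_1-Z_2)\,G\,=\,Z_1\rho_1-Z_2\rho_2-\delta\,\rho_1\rho_2\,.
\]
\end{lemma}

\begin{proof}
Expand each ribbon by \eqref{eq:mobius} and collect terms according to the smaller word. A letter $1$ of the smaller word comes from a letter $1$ and has weight $Y_k$. A letter $0$ comes from either letter and has total weight $X_k-Y_k=Z_k$. Thus
\[
\rho_k\,=\,\sum_\alpha h_\alpha\,Z_k^{|\alpha|_0}Y_k^{|\alpha|_1}\qquad\text{and}\qquad G\,=\,\sum_{\alpha,\beta}h_{\alpha\beta}\,Z_1^{|\alpha|_0}Y_1^{|\alpha|_1}Z_2^{|\beta|_0}Y_2^{|\beta|_1}\,.
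\]
Cutting $\alpha$ at its ones gives $\rho_k=\sum_{j\geq0}Y_k^j\eta_k^{j+1}$, which is the first formula.

In the word $\alpha\beta$, the final block of zeros of $\alpha$ merges with the initial block of zeros of $\beta$. Either block may be empty. The merged block contributes
\[
\sum_{m,m'\geq0}h_{m+m'+1}Z_1^mZ_2^{m'}\,=\,\frac{Z_1\eta_1-Z_2\eta_2}{Z_1-Z_2}\,,
\]
and the remaining blocks contribute $(1-Y_1\eta_1)^{-1}(1-Y_2\eta_2)^{-1}$. Since $(1-Y_k\eta_k)^{-1}=1+Y_k\rho_k$, we obtain
\[
(Z_1-Z_2)\,G\,=\,Z_1\rho_1(1+Y_2\rho_2)-Z_2\rho_2(1+Y_1\rho_1)\,.
\]
The second formula follows because $Z_1Y_2-Z_2Y_1=-\delta$.
\end{proof}

We can now define the functionals. Regard $f\in\Lambda\otimes\Q$ as a polynomial in $h_1,h_2,\dots$. For $l,m\geq0$, put
\[
\partial_{l,m}(f)\,\coloneqq\,\frac{\partial^2f}{\partial h_{l+1}\,\partial h_{m+1}}\bigg|_{h_1=1,\ h_2=h_3=\dots=0}\qquad\text{and}\qquad\psi_{l,m}\,\coloneqq\,\partial_{l,m+1}-\partial_{l+1,m}\,.
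\]

\begin{lemma}\label{lem:functionals}
For all $l,m\geq0$, we have $\psi_{l,m}(U)=0$ and
\[
\sum_{\theta\in\Theta}\psi_{l,m}(C_\theta)\,\mu_\theta\,=\,\left[\frac{Z_1^lZ_2^m-Z_1^mZ_2^l}{(1-Y_1)^2(1-Y_2)^2}\right]_{q-2,\,r-2}.
\]
\end{lemma}

\begin{proof}
We have $\partial\eta_k/\partial h_{l+1}=Z_k^l$, and $\eta_k=1$ at the point of evaluation. At that point, Lemma~\ref{lem:closed} gives
\[
\rho_k\,=\,\frac1{1-Y_k}\,,\qquad\frac{\partial\rho_k}{\partial h_{l+1}}\,=\,\frac{Z_k^l}{(1-Y_k)^2}\,,\qquad\partial_{l,m}(\rho_k)\,=\,\frac{2Y_kZ_k^{l+m}}{(1-Y_k)^3}\,.
\]
The last expression depends only on $l+m$. Hence $\psi_{l,m}(\rho_k)=0$, and $\psi_{l,m}(U)=0$ by Lemma~\ref{lem:locate}. For the same reason, the only terms that survive in $\psi_{l,m}(\rho_1\rho_2)$ are those in which each factor is differentiated once:
\begin{align*}
\psi_{l,m}(\rho_1\rho_2)\,&=\,\frac{Z_1^lZ_2^{m+1}+Z_1^{m+1}Z_2^l-Z_1^{l+1}Z_2^m-Z_1^mZ_2^{l+1}}{(1-Y_1)^2(1-Y_2)^2}\\
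&=\,-(Z_1-Z_2)\,\frac{Z_1^lZ_2^m-Z_1^mZ_2^l}{(1-Y_1)^2(1-Y_2)^2}\,.
\end{align*}
Applying $\psi_{l,m}$ to the second formula of Lemma~\ref{lem:closed} and canceling $Z_1-Z_2$, we get
\[
\psi_{l,m}(G)\,=\,\delta\,\frac{Z_1^lZ_2^m-Z_1^mZ_2^l}{(1-Y_1)^2(1-Y_2)^2}\,.
\]
Take the part of bidegree $(q-1,r-1)$, compare with Lemma~\ref{lem:locate}, and cancel $\delta$, which has bidegree $(1,1)$.
\end{proof}

It remains to show that these functionals are numerous enough. This is a statement about binary forms over $\Q$. We write $X$, $Y$, and $Z$ for the three pairs of variables.

\begin{lemma}\label{lem:forms}
Let $i,j\geq0$, and for $0\leq k\leq j$ let $g_k$ be a nonzero binary form of degree $k$. As $k$ ranges over $\{0,\dots,j\}$ and $f$ ranges over the binary forms of degree $i+j-k$, the polynomials
\[
\big[g_k(Y)\,f(Z)\big]_{i,j}
\]
span the space of all polynomials of bidegree $(i,j)$.
\end{lemma}

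\begin{proof}
Let $\ell$ be a nonzero linear form that divides none of $g_0,\dots,g_j$, and take $f=\ell^{\,i+j-k}$. Since $\ell(Z)=\ell(X)-\ell(Y)$,
\[
\big[g_k(Y)\,f(Z)\big]_{i,j}\,=\,(-1)^{j-k}\binom{i+j-k}{i}\,\ell(X)^i\,g_k(Y)\,\ell(Y)^{j-k}\,.
\]
The highest power of $\ell$ that divides $g_k\ell^{\,j-k}$ is $\ell^{\,j-k}$. These $j+1$ forms are therefore linearly independent, so they are a basis of the binary forms of degree $j$. It follows that the span contains $\ell(X)^ig(Y)$ for every form $g$ of degree $j$. Only finitely many $\ell$ were excluded, up to scaling, and the $i$th powers of any $i+1$ pairwise nonproportional linear forms span the binary forms of degree $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Apply Lemma~\ref{lem:forms} with $(i,j)=(q-2,r-2)$, taking $g_k$ to be the part of $(1-Y_1)^{-2}(1-Y_2)^{-2}$ of degree $k$. Each $g_k$ is nonzero and fixed by the swap, and the swap preserves bidegrees. Antisymmetrizing the spanning set, we find that the polynomials of bidegree $(q-2,r-2)$ that change sign under the swap are spanned by
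\[
\big[g_k(Y)\,(Z_1^lZ_2^m-Z_1^mZ_2^l)\big]_{q-2,\,r-2}\qquad\text{with }k+l+m=n-4\,.
\]
Each of these is the right-hand side of the identity in Lemma~\ref{lem:functionals} for the pair $(l,m)$. Hence, for any rational numbers $c_\theta$ with $c_{\bar\theta}=-c_\theta$, some linear combination $\psi$ of the $\psi_{l,m}$ satisfies
\[
\psi(U)\,=\,0\qquad\text{and}\qquad\psi(D_\theta)\,=\,\psi(C_\theta)\,=\,c_\theta\quad\text{for all }\theta\in\Theta\,.
\]
Since $D_{\bar\theta}=-D_\theta$, any linear relation among the classes in the theorem can be written as $c\,U+\sum_{\theta\in\Theta}c_\theta D_\theta=0$ with $c_{\bar\theta}=-c_\theta$. Applying the corresponding functional $\psi$ gives $\sum_\theta c_\theta^2=0$. Thus every $c_\theta$ is zero, and then $c=0$ because $U\neq0$.
\end{proof}

\begin{example}
For $r=q=3$, formula \eqref{eq:paths} gives
\[
U=3s_{32}+6s_{311}+3s_{221}\,,\qquad C_{(1,1)}=2s_{32}+3s_{311}+s_{221}\,,\qquad C_{(2,1)}=s_{311}\,.
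\]
The functional $\psi_{0,1}$ takes the values $0$, $2$, and $-4$ on $s_{32}$, $s_{311}$, and $s_{221}$. It therefore vanishes on $U$ and takes the value $2$ on both $C_{(1,1)}$ and $C_{(2,1)}$. This agrees with Lemma~\ref{lem:functionals}, whose right-hand side is $2(X_2-X_1)(Y_1+Y_2)$.
\end{example}

\section{Spanning}\label{sec:spanning}

In this section, we prove Theorem~\ref{thm:span}. Fix $n\geq2$, and let $V_j\subset\Lambda$ be the subgroup generated by the Chow classes of connected series-parallel matroids of rank $j$ on $n$ elements. In this notation, the theorem reads as follows.

\begin{theorem}\label{thm:spanrestated}
Let $n=r+q$ with $r,q\geq1$. If $\lambda\vdash n-1$ has at most $r$ rows and at most $q$ columns, then $s_\lambda\in V_r$.
\end{theorem}

Before the proof, we record the geometric consequence announced in the introduction.

\begin{corollary}
For $0\leq k\leq n-1$, the group $H_{2k}(\Gr(r,n);\Z)$ is generated by the classes of the $k$-dimensional orbit closures of $(\C^*)^n$.
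\end{corollary}

\begin{proof}
For $k=n-1$, combine Theorem~\ref{thm:spanrestated} with \eqref{eq:orbit}, using that series-parallel matroids are realizable over $\C$. For $k=0$, take a fixed point.

For the remaining $k$, let $\lambda\vdash k$ fit in the $r\times q$ rectangle. Its numbers of rows and columns add up to at most $k+1\leq n$. We can therefore choose $r'\leq r$ and $q'\leq q$ with $r'+q'=k+1$ such that $\lambda$ fits in the $r'\times q'$ rectangle. Consider the embedding $\Gr(r',k+1)\to\Gr(r,n)$ given by $L\mapsto L\oplus\C^{r-r'}\oplus0$. It sends orbit closures to orbit closures. It also sends $[\Omega_\lambda]$ to $[\Omega_\lambda]$, because the tautological bundle pulls back to the sum of the tautological bundle and a trivial bundle. The first case, applied to $\Gr(r',k+1)$, finishes the proof.
\end{proof}

Define the \emph{rank} of a word $\alpha$ to be $|\alpha|_1+1$, which is the rank of its snake. By Lemma~\ref{lem:snake}, a word of length $n-2$ and rank $j$ satisfies $R_\alpha\in V_j$. For $\kappa\in\N$, let $\kappa_j$ and $\kappa_{>j}$ be the parts of $\kappa$ supported on words of rank $j$ and of rank greater than $j$. The key step is to show that a relation among ribbons can be cut off at any rank, at the cost of a class of that rank.

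\begin{lemma}\label{lem:cut}
Let $\kappa$ be an integer combination of words of length $n-2$ with $\pi(\kappa)=0$. Then $\pi(\kappa_{>j})\in V_j$ for every $j$.
\end{lemma}

\begin{proof}
The map $\pi$ sends the free generators of $\N$ to algebraically independent elements, so its kernel is the ideal generated by the commutators $[\alpha,\beta]\coloneqq\alpha\cdot\beta-\beta\cdot\alpha$. A factor on the right can be moved to the left at the cost of another commutator. The kernel is therefore spanned by the elements $[\alpha,\beta]$ and $\gamma\cdot[\alpha,\beta]$, where $\alpha,\beta,\gamma$ are words. These elements are homogeneous in length, so we may assume that $\kappa$ is one of them.

The words in $[\alpha,\beta]$ have two consecutive ranks $k$ and $k+1$. The words in $\gamma\cdot[\alpha,\beta]$ have three consecutive ranks $k$, $k+1$, and $k+2$. If $j<k$, or if $j$ is at least the largest of these ranks, then $\pi(\kappa_{>j})=0$. If $j=k$, then $\pi(\kappa_{>j})=-\pi(\kappa_k)\in V_k$.

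This leaves the case $\kappa=\gamma\cdot[\alpha,\beta]$ with $j=k+1=|\alpha|_1+|\beta|_1+|\gamma|_1+2$. By \eqref{eq:ribbon},
\[
\pi(\kappa_{>j})\,=\,R_{\gamma1\alpha1\beta}-R_{\gamma1\beta1\alpha}\,=\,R_\gamma\big(R_{\alpha1\beta}-R_{\beta1\alpha}\big)-\big(R_{\gamma0\alpha1\beta}-R_{\gamma0\beta1\alpha}\big)\,.
\]
The last two ribbons lie in $V_j$, so we must show that
\begin{equation}\label{eq:congruence}
R_\gamma R_{\alpha1\beta}\,\equiv\,R_\gamma R_{\beta1\alpha}\pmod{V_j}\,.
\end{equation}
This is trivial if $\alpha$ and $\beta$ are both empty, and it is symmetric in $\alpha$ and $\beta$. We may thus assume that $\alpha$ is nonempty. Then $\mathsf S_\alpha$ has an element that is neither its first nor its last. Identify that element with a fixed element of $\mathsf S_\gamma$, and put $\mathsf A_i\coloneqq\mathsf S_\alpha\circ_i\mathsf S_\gamma$ for $i\in\{0,1\}$.

Next, identify the last element of $\mathsf S_\alpha$ with the first element of $\mathsf S_\beta$. The two gluings cut $\mathsf S_\alpha+\mathsf S_\beta+\mathsf S_\gamma$ along different coordinates, so they commute:
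\[
\mathsf S_{\alpha1\beta}\circ_i\mathsf S_\gamma\,=\,\mathsf A_i\circ_1\mathsf S_\beta\,.
\]
Two applications of the gluing rule \eqref{eq:glue} now give
\begin{align*}
R_\gamma R_{\alpha1\beta}\,&=\,\Phi(\mathsf A_0\circ_1\mathsf S_\beta)+\Phi(\mathsf A_1\circ_1\mathsf S_\beta)\\
&=\,\Phi(\mathsf A_0\circ_1\mathsf S_\beta)-\Phi(\mathsf A_1\circ_0\mathsf S_\beta)+\Phi(\mathsf A_1)\,R_\beta\,.
\end{align*}
Both $\mathsf A_0\circ_1\mathsf S_\beta$ and $\mathsf A_1\circ_0\mathsf S_\beta$ are connected series-parallel matroids of rank $j$ on $n$ elements. Hence $R_\gamma R_{\alpha1\beta}\equiv\Phi(\mathsf A_1)R_\beta$ modulo $V_j$.

If we instead identify the first element of $\mathsf S_\alpha$ with the last element of $\mathsf S_\beta$, the same computation gives $R_\gamma R_{\beta1\alpha}\equiv\Phi(\mathsf A_1)R_\beta$ modulo $V_j$, with the same matroid $\mathsf A_1$. This proves \eqref{eq:congruence}.
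\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanrestated}]
Since $\lambda$ has at most $r$ rows, the Jacobi--Trudi identity writes $s_\lambda$ as an integer combination of products of at most $r$ ribbons of the form $R_{0^m}$. In $\N$, a product of at most $r$ words $0^m$ is a sum of words with at most $r-1$ ones. Thus $s_\lambda=\pi(f)$, where $f$ is an integer combination of words of length $n-2$ and rank at most $r$.

Since $\lambda$ has at most $q$ columns, the dual Jacobi--Trudi identity writes $s_\lambda$ as an integer combination of products of at most $q$ ribbons of the form $R_{1^m}$. Thus $s_\lambda=\pi(g)$, where the words in $g$ have length $n-2$ and at most $q-1$ zeros. These words have rank at least $r$.

The element $\kappa\coloneqq g-f$ satisfies $\pi(\kappa)=0$ and $\kappa_{>r}=g_{>r}$. Lemma~\ref{lem:cut} gives $\pi(g_{>r})\in V_r$, and we conclude that
\[
s_\lambda\,=\,\pi(g_r)+\pi(g_{>r})\,\in\,V_r\,.\qedhere
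\]
\end{proof}

\end{document}
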